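\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\dBox}{\Box_{\mathcal D'}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\title[On the wave equation in several space variables]
{Separately smooth functions and the wave equation in several space variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\ge2$ there is a continuous, separately infinitely differentiable function on $\R^{1+n}$ which satisfies the wave equation at every point, but not in the sense of distributions. For $n\ge3$ every continuous function is a uniform limit of continuous pointwise solutions, and the mixed problem in a ball with zero data has a nonzero solution of this kind.
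\end{abstract}
\maketitle

\section{Introduction}

A real function on an open subset of $\R^d$ is called {\it separately twice differentiable} (separately $C^2$, separately $C^\infty$) if its restrictions to all lines parallel to the coordinate axes have the corresponding property. For such a function, an equation containing only unmixed derivatives of order at most two has a meaning at each point. If the equation holds at every point, we call the function a {\it pointwise solution}.

The study of pointwise solutions goes back to R.~Baire \cite{Baire}, who proposed to solve partial differential equations assuming nothing but the existence of the derivatives that occur in them. He showed that the continuous pointwise solutions of $u_x+u_y=0$ have the expected form $\varphi(x-y)$. Another proof was given in \cite{CR}, first order equations in more variables were treated in \cite{Kas}, and the continuity assumption was removed from Baire's theorem in \cite{MM}.

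The known answers for the classical second order equations are of the same kind. Continuous pointwise solutions of the Laplace equation are harmonic, and G.~Tolstov \cite{Tol2} proved that in the plane boundedness suffices. The equation of string oscillation was settled by T.~Banakh and V.~Mykhaylyuk (see also \cite{ACFR} for the equation $u_{xy}=0$ with generalized derivatives).

\begin{theorem}[\cite{BM}]\label{tBM}
Every separately twice differentiable solution $u:\R^2\to\R$ of $u_{tt}=u_{xx}$ has the form $u(t,x)=\varphi(x+t)+\psi(x-t)$ with twice differentiable $\varphi$ and $\psi$.
\end{theorem}

The introduction of \cite{BM} asks whether a bounded separately continuous solution of an equation must also be a solution in the sense of distributions. It is noted there that Tolstov's examples on mixed derivatives \cite{Tol1} give a negative answer for general equations. We consider this problem for the wave equation
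\begin{equation}\label{wave}
u_{tt}=u_{x_1x_1}+\dots+u_{x_nx_n}.
\end{equation}
For $n\ge2$ some restriction on $u$ is needed, as the function $x_1x_2/(x_1^2+x_2^2)^2$, extended by zero, shows. So the natural question is the following one.

\begin{question}\label{q1}
Let $n\ge2$. Is every continuous pointwise solution of \eqref{wave} a solution in the sense of distributions?
\end{question}

We know of no earlier result on Question \ref{q1}. In this paper we answer it negatively, and show that for $n\ge3$ the pointwise equation places no restriction at all on uniform limits. We prove the following statements.

\begin{itemize}
\item For $n\ge2$ there is a continuous separately $C^\infty$ pointwise solution of \eqref{wave} which is not a distributional solution (Theorem \ref{t1}). Consequently, the continuous pointwise solutions of $\sum_{i=1}^d c_iu_{x_ix_i}=0$, $c_i\ne0$, are all distributional solutions exactly when $d\le2$ or the equation is elliptic (Corollary \ref{c1}).
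\item For $n\ge3$ and arbitrary continuous functions $v$ and $\varepsilon>0$ on $\R^{1+n}$ there is a continuous separately $C^\infty$ pointwise solution $u$ with $|u-v|<\varepsilon$ everywhere (Theorem \ref{t2}).
\item For $n\ge3$ the wave equation in a ball has a nonzero solution of this kind which is continuous up to the boundary, vanishes on the boundary, and vanishes outside a bounded interval of time (Corollary \ref{c2}).
\end{itemize}

All three statements also hold with solutions that are separately $C^2$ and locally H\"older continuous with any prescribed exponent $\alpha<\frac13$.

Here is the idea. The function $\max\{x_1,0\}$ solves \eqref{wave} except for its kink on the hyperplane $x_1=0$. We cut it into layers accumulating at this hyperplane and multiply the $k$-th layer by a function $P_k(t-x_2)$. The functions $P_k$ have disjoint supports, so a line normal to the hyperplane meets at most one of the modified layers and does not detect the kink. But $P_k$ converges weakly to a nonzero measure, so the kink survives in the sense of distributions. Since the phase $t-x_2$ is characteristic, the equation can be restored off the hyperplane by small corrections. For $n\ge3$ there are enough such phases to conceal in this way an approximation to any source.

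Several ingredients are classical. The functions $P_k$ are built from products of Riesz type, and the corrections are those of geometrical optics \cite{Lax}. The proof of Lemma \ref{lR} adapts a well-known moment argument for the local support theorem of R.~Strichartz \cite{Str}, and the final exhaustion follows the pattern of Runge's approximation theorem. The conclusions resemble the flexibility known for weak solutions of nonlinear equations \cite{Sch,DS}, and for relations required to hold only on a dense open set \cite{BH}. Here, however, the equation is linear and holds at every point.

\section{Auxiliary oscillating functions}

In this section we fix the notation and construct the waves from which our solutions are assembled.

Let $n\ge2$. Points of $\R^{1+n}$ are written $p=(t,x)$, and $\mathbf e_1$ is the first basis vector of $\R^n$. The symbol $\Box u$ always denotes the function $u_{tt}-\sum_i u_{x_ix_i}$ computed pointwise, and $\dBox u$ denotes the same expression in the sense of distributions. ``Smooth'' means jointly $C^\infty$. Convergence in $C$ (in $C^\infty$) is uniform convergence on compact sets (together with all derivatives).

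To treat both classes of solutions at once, fix $\alpha\in[0,\frac13)$. If $\alpha=0$, a function is called {\it regular} if it is continuous and separately $C^\infty$. If $\alpha>0$, it is called {\it regular} if it is locally $\alpha$-H\"older and separately $C^2$. For an open set $\Omega$ put
$$
\A(\Omega)=\{u:\Omega\to\R\;:\; u\text{ is regular and }\Box u\in C^\infty(\Omega)\}.
$$
This is a vector space containing $C^\infty(\Omega)$, and membership in it is a local property.

A unit vector $\omega\in\R^n$ is {\it admissible} if $\omega\perp\mathbf e_1$. With such a vector we associate the coordinates
$$
a=t-\omega\cdot x,\qquad b=\tfrac14(t+\omega\cdot x),\qquad s=x_1,\qquad w\in\R^{n-2},
$$
where $w$ consists of Cartesian coordinates on $\{\mathbf e_1,\omega\}^\perp$. On smooth functions
$$
\Box=\partial_a\partial_b-D,\qquad D=\partial_s^2+\Delta_w .
$$
Along a line parallel to the $x_1$-axis only $s$ varies. Along a line parallel to any other axis $s$ is constant.

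Let $\T_\omega$ be the space of smooth compactly supported functions of $(a,s,w)$. We regard them as functions on $\R^{1+n}$ that are constant in the direction $(1,\omega)$. A function $K\in\T_\omega$ is a {\it kink profile} if $K$ vanishes on the hyperplane $s=0$ and $DK$ vanishes there to infinite order. For any function $K$ we write $K^+$ for the function equal to $K$ for $s>0$ and to $0$ for $s\le0$. If $K$ is a kink profile, then $K^+$ is locally Lipschitz and $(\Box K)^+$ is smooth.

Choose smooth nonnegative $1$-periodic functions $\Phi,\Psi$ on $\R$ with mean value $1$ and disjoint supports, and put $M=\max\{2,\sup\Phi,\sup\Psi\}$. Let $\lambda_k=2^{\tau^k}$, where $\tau$ and the numbers $\delta_k$ are chosen as follows.
\begin{itemize}
\item If $\alpha=0$, then $\tau=2$ and $\delta_k=M^{-3k}$.
\item If $\alpha>0$, take $\sigma\in(\alpha,\frac13)$ and $\tau>1$ with $\sigma(4\tau-1)<1$, and put $\delta_k=\lambda_k^{-\sigma}$.
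\end{itemize}
In both cases there are $\gamma\in(0,1)$ and $m_0$ such that
\begin{equation}\label{gain}
\Lambda_k:=\lambda_{k-1}+\delta_{k+1}^{-2}\le\lambda_k^{1-\gamma}\qquad(k\ge m_0).
\end{equation}
Moreover,
\begin{equation}\label{sums}
\sum_k M^{2k}\delta_k\lambda_k^{\alpha}<\infty,\qquad
\sum_k M^{2k}\delta_k\delta_{k+1}^{-r-2}\lambda_k^{-1}<\infty .
\end{equation}
The second series converges for all $r\ge0$ if $\alpha=0$, and for $r\le2$ if $\alpha>0$.

Fix a kink profile $K$ and a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $k\ge m\ge m_0$ put $\mu_{m-1}=1$ and
$$
\mu_k=\mu_{k-1}\Phi(\lambda_ka),\qquad P_k=\mu_{k-1}\Psi(\lambda_ka),\qquad \psi_k=\chi(s/\delta_k)K^+,
$$
\begin{equation}\label{Vk}
V_k=\mu_k\psi_{k+1}+P_k(\psi_k-\psi_{k+1})-\mu_{k-1}\psi_k .
\end{equation}
The dependence on $m$ is not shown in the notation. The supports of the functions $P_k$ are pairwise disjoint, since $P_k$ contains the factor $\Psi(\lambda_ka)$ and every later one contains $\Phi(\lambda_ka)$.

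\begin{lemma}\label{lW}
There are $m_1\ge m_0$ and integers $J_k\to\infty$ with the following property. For all $k\ge m\ge m_1$ there are smooth functions $Y_k,e_k$ on $\R^{1+n}$, supported in
\begin{equation}\label{suppk}
\supp K\cap\supp\mu_{k-1}\cap\{0\le s\le2\delta_k\},
\end{equation}
such that $\Box(V_k+Y_k)=e_k$ for $s\ne0$, and on the set $\{|b|\le J_k\}$
\begin{enumerate}
\item[(i)] $V_k+Y_k$ is bounded by $M^{2k}\delta_k$ and has Lipschitz constant at most $M^{2k}\delta_k\lambda_k$;
\item[(ii)] $|\partial_s^rY_k|\le M^{2k}\delta_k\delta_{k+1}^{-r-2}\lambda_k^{-1}$ for $r\le J_k$;
\item[(iii)] the derivatives of $e_k$ of order $N\le J_k$ are bounded by $M^{2k}\lambda_k^{N+2-\gamma J_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $V_k$ is the sum of two terms of the form $\phi_0(\lambda_ka)A_0$, where
$$
(\phi_0,A_0)=(\Phi-1,\ \mu_{k-1}\psi_{k+1})\quad\text{or}\quad(\Psi-1,\ \mu_{k-1}(\psi_k-\psi_{k+1})).
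$$
We treat each term separately. Since $\phi_0$ has mean zero, we may define $\phi_j$ as the periodic primitive of $\phi_{j-1}$ with mean zero. For $s\ne0$ put
$$
A_{j+1}(a,b,s,w)=-\int_0^b\Box A_j(a,b',s,w)\,db'.
$$
Then $A_1=bDA_0$. This function vanishes for $s<0$, and for $0<s<\delta_{k+1}$ it equals $b\mu_{k-1}DK$ or $0$. As $K$ is a kink profile, $A_1$ extends smoothly to $\R^{1+n}$. Hence all $A_j$ with $j\ge1$ are smooth, and they are supported in the set \eqref{suppk}.

We have $\partial_bA_0=0$, $\partial_bA_{j+1}=-\Box A_j$ and
$$
\Box\big(\phi_j(\lambda_ka)A_j\big)=\lambda_k\phi_j'(\lambda_ka)\partial_bA_j+\phi_j(\lambda_ka)\Box A_j .
$$
Therefore, for $s\ne0$ and $J\ge1$,
\begin{equation}\label{wkb}
\Box\sum_{j=0}^J\lambda_k^{-j}\phi_j(\lambda_ka)A_j=-\lambda_k^{-J}\partial_b\big(\phi_J(\lambda_ka)A_{J+1}\big).
\end{equation}

In the estimates below the constants $C$ may depend on the indices $i,j$, on the order of the derivative and on a bound for $|b|$, but not on $k$ and $m$. Since $\sum_{i<k}\lambda_i\le C\lambda_{k-1}$, the Leibniz rule gives $|\mu_{k-1}^{(q)}|\le CM^k\lambda_{k-1}^q$. Let $\partial$ be a partial derivative containing $q$ differentiations in $a$, $r$ differentiations in $s$, and any number in $b$ and $w$. Since $K=0$ for $s=0$, we have $|\partial\psi_k|\le C\delta_k^{1-r}$ for $s\ne0$. Thus
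$$
|\partial A_0|\le CM^k\delta_k\lambda_{k-1}^q\delta_{k+1}^{-r}\qquad(s\ne0).
$$
Starting from $A_1=bDA_0$, we obtain by induction
\begin{equation}\label{Aj}
|\partial A_j|\le CM^k\delta_k\lambda_{k-1}^q\delta_{k+1}^{-r-2}\Lambda_k^{j-1}\qquad(j\ge1).
\end{equation}
By \eqref{gain} it follows that, for $s\ne0$ and $i,j\ge0$, every derivative of order $N$ of $\phi_i(\lambda_ka)A_j$ is bounded by
\begin{equation}\label{Aj2}
CM^k\delta_k\lambda_k^{N+(1-\gamma)j}.
\end{equation}

Fix $J\ge1$. Let $Y_k$ be the sum, over both pairs $(\phi_0,A_0)$, of the terms with $1\le j\le J$ in \eqref{wkb}. Let $e_k$ be the sum of the two right-hand sides of \eqref{wkb}. The function $V_k+Y_k$ is continuous across $s=0$. So \eqref{Aj2} gives (i) and (iii), and \eqref{Aj} gives (ii), with $J$ in place of $J_k$ and with $C_JM^k$ in place of $M^{2k}$. Here $C_J$ does not depend on $k$ and $m$. It remains to take for $J_k$ the largest $J\le k$ with $C_J\le M^k$. This number is defined for all large $k$ and tends to infinity.
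\end{proof}

\section{Separately smooth functions with a concealed source}

In this section we show that a source on a hyperplane can be made invisible to the pointwise operator $\Box$. Then we do the same, approximately, for sources in $\T_\omega$.

\begin{proposition}\label{pK}
Let $K$ be a kink profile. There are functions $R_m\in\A(\R^{1+n})$, $m\ge m_1$, such that
\begin{enumerate}
\item[(a)] $\supp R_m\subseteq\supp K$, $R_m\to K^+$ in $C$, and $\Box R_m\to(\Box K)^+$ in $C^\infty$;
\item[(b)] $R_m$ is smooth outside $\{s=0,\ a\in Z_m\}$, where $Z_m\subset\R$ is closed and nowhere dense;
\item[(c)] if $\partial_sK$ is nonnegative and not identically zero on $\{s=0\}$, then $\Box R_m-\dBox R_m$ is a nonzero positive measure for all large $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $m\ge m_1$ and put
$$
R^{(l)}=K^++\sum_{k=m}^l(V_k+Y_k),\qquad R_m=\lim_{l\to\infty}R^{(l)} .
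$$
Each $V_k+Y_k$ is locally Lipschitz. By Lemma \ref{lW}(i), its $\alpha$-H\"older norm on a given compact set (its supremum norm if $\alpha=0$) is at most $3M^{2k}\delta_k\lambda_k^\alpha$ for large $k$, uniformly in $m$. By \eqref{sums}, the limit exists in $C$ and is locally $\alpha$-H\"older, and $R_m\to K^+$ in $C$. Clearly $\supp R_m\subseteq\supp K$.

The function $R_m$ vanishes for $s\le0$, and the series is locally finite in $\{s>0\}$. Hence $R_m$ is smooth off the hyperplane $s=0$, and there
\begin{equation}\label{boxR}
\Box R_m=(\Box K)^++\sum_{k\ge m}e_k .
\end{equation}
By Lemma \ref{lW}(iii) the series in \eqref{boxR} converges in $C^\infty(\R^{1+n})$, and its sum tends to $0$ in $C^\infty$ as $m\to\infty$. The right-hand side of \eqref{boxR} vanishes for $s\le0$.

We now examine $R_m$ on the hyperplane. A line parallel to an axis other than the $x_1$-axis either misses the hyperplane or lies in it. In the first case $R_m$ is smooth on the line, and in the second it is zero. For the remaining lines we sum \eqref{Vk} and get
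\begin{equation}\label{tele}
R^{(l)}=(K^+-\psi_m)+\sum_{k=m}^lP_k(\psi_k-\psi_{k+1})+\sum_{k=m}^lY_k+\mu_l\psi_{l+1}.
\end{equation}
The last term is $O(M^l\delta_{l+1})$, so it tends to zero uniformly. The functions $K^+-\psi_m$ and $\psi_k-\psi_{k+1}$ are smooth and vanish near $s=0$. On a line parallel to the $x_1$-axis the coordinate $a$ is constant, so at most one $P_k$ is nonzero on it. By Lemma \ref{lW}(ii) and \eqref{sums}, the series $\sum Y_k$ converges on this line with all derivatives if $\alpha=0$, and with two derivatives if $\alpha>0$.

Thus $R_m$ is regular. Since it vanishes for $s\le0$, all its unmixed second derivatives vanish on $s=0$. So \eqref{boxR} holds at every point. This proves that $R_m\in\A(\R^{1+n})$ and completes the proof of (a).

Let $Z_m$ be the intersection of the supports of the functions $a\mapsto\Phi(\lambda_ka)$, $k\ge m$. It is closed and nowhere dense. Near a point with $a\notin Z_m$ the functions $\mu_l$ vanish for all large $l$. Hence $R_m=R^{(l)}$ near this point for some such $l$, and $R^{(l)}$ is smooth there by \eqref{tele}. This proves (b).

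Let $\nu$ be the measure on the hyperplane $s=0$ with density $\partial_sK$. In \eqref{tele} only the last term is not smooth. It is continuous, and its $s$-derivative jumps by $\mu_l\partial_sK$ across the hyperplane. Therefore
$$
\dBox R^{(l)}=(\Box K)^++\sum_{k=m}^le_k-\mu_l\nu .
$$
Letting $l\to\infty$, we find that $\Box R_m-\dBox R_m=\lim_l\mu_l\nu$ in the sense of distributions. Under the hypothesis of (c) this is a positive distribution, and hence a positive measure. By (a), as $m\to\infty$ it converges to $(\Box K)^+-\dBox K^+=\nu\ne0$. So it is nonzero for large $m$.
\end{proof}

By translation, Proposition \ref{pK} applies to kink profiles on any hyperplane $s=\mathrm{const}$.

\begin{proposition}\label{pT}
Let $\omega$ be admissible, $f\in\T_\omega$, and let $A\subset\R^{1+n}$ be a compact set disjoint from $\supp f$. Then there are functions $R_i\in\A(\R^{1+n})$, each vanishing in a neighborhood of $A$, such that $R_i\to0$ in $C$ and $\Box R_i\to f$ in $C^\infty$.
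\end{proposition}

\begin{proof}
Let $U$ be the complement of the projection of $A$ to the space of the variables $(a,s,w)$. It is open, and $f$ has compact support in $U$. Fix $N\ge1$ and a compact set $Q\subset\R^{1+n}$. It suffices to find $R\in\A(\R^{1+n})$, vanishing near $A$, for which $R$ and the derivatives of $\Box R-f$ up to order $N$ are arbitrarily small on $Q$.

We first replace $f$ by sources on the hyperplanes $s\in h\mathbb Z$, where $h>0$ is small. Let $\beta_j$ be the $1$-periodic function equal to $B_j/j!$ on $[0,1)$, where $B_j$ is the Bernoulli polynomial. Thus $\beta_0=1$, $\beta_j'=\beta_{j-1}$ off $\mathbb Z$, and $\beta_j\in C^{j-2}(\R)$ for $j\ge2$. Put $J=N+3$ and
$$
f_1=0,\qquad f_2=-f,\qquad f_{j+2}=-2\partial_sf_{j+1}-Df_j\quad(j\ge1),
$$
$$
V=\sum_{j=2}^Jh^j\beta_j(s/h)f_j .
$$
The function $V$ is continuous, is supported in $\supp f$, and is smooth up to the boundary in each slab between consecutive hyperplanes. Off the hyperplanes, with all $\beta_j$ evaluated at $s/h$,
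$$
D(h^j\beta_jf_j)=h^{j-2}\beta_{j-2}f_j+2h^{j-1}\beta_{j-1}\partial_sf_j+h^j\beta_jDf_j .
$$
Summing over $j$ we obtain
$$
\Box V=-DV=f+e,\qquad e=h^{J-1}\beta_{J-1}f_{J+1}-h^J\beta_JDf_J .
$$
The function $e$ is of class $C^N$ everywhere. Both $\sup|V|$ and $\|e\|_{C^N}$ are $O(h^2)$. Fix $h$ so that they are as small as we wish.

Let $\nu_l(a,w)$ be the jump of $\partial_sV$ across $s=lh$. Only finitely many $\nu_l$ are nonzero. By Borel's theorem \cite[Theorem 1.2.6]{H} there is $K_l\in\T_\omega$, compactly supported in $U$, whose Taylor series at $s=lh$ is
$$
\sum_{j\ge0}\frac{(s-lh)^{2j+1}}{(2j+1)!}(-\Delta_w)^j\nu_l ;
$$
we take $K_l=0$ if $\nu_l=0$. Then $K_l$ is a kink profile on $s=lh$, and $\partial_sK_l=\nu_l$ there. Let $K_l^+$ and $g_l=(\Box K_l)^+$ denote the truncations to $s>lh$, and put $S_0=V-\sum_lK_l^+$.

The piecewise smooth function $S_0$ and its derivative $\partial_sS_0$ have no jumps. Off the hyperplanes, $-DS_0$ coincides with the $C^N$ function $f+e-\sum_lg_l$. Hence the jumps across each hyperplane satisfy
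$$
[\partial_s^{j+2}S_0]=-\Delta_w[\partial_s^jS_0]\qquad(0\le j\le N).
$$
So they vanish up to order $N+2$, and $S_0\in C^{N+2}$. By mollification we find $S\in\T_\omega$, compactly supported in $U$ and arbitrarily close to $S_0$ in $C^{N+2}$.

By Proposition \ref{pK}(a) there are $R_l'\in\A(\R^{1+n})$, supported in $\supp K_l$, such that on $Q$ the function $R_l'$ is arbitrarily close to $K_l^+$ uniformly and $\Box R_l'$ is arbitrarily close to $g_l$ in $C^N$. Put $R=S+\sum_lR_l'$. This function vanishes near $A$. On $Q$ it is uniformly close to $V$, and $\Box R$ is close to $f+e$ in $C^N$.
\end{proof}

\section{Auxiliary propositions}

In this section $n\ge3$. We pass from the spaces $\T_\omega$ to general sources, and prepare a fundamental solution which is convenient in bounded domains.

An {\it admissible half-plane at $p\in\R^{1+n}$} is a set
$$
\{p+r(1,\omega)+\rho(0,\nu):\ r\in\R,\ \rho\ge0\},
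$$
where $\omega,\nu\in\R^n$ are orthonormal and orthogonal to $\mathbf e_1$. For a compact set $A\subset\R^{1+n}$, let $O(A)$ be the set of points at which some admissible half-plane misses $A$. The distance from a half-plane to a nonempty $A$ depends continuously on $(p,\omega,\nu)$, so $O(A)$ is open.

\begin{lemma}\label{lR}
Every $f\in C_c^\infty(O(A))$ is a limit in $C^\infty(\R^{1+n})$ of finite sums of functions from $\bigcup_\omega\T_\omega$ whose supports miss $A$. The union is taken over admissible $\omega$.
\end{lemma}

\begin{proof}
Let $v$ be a compactly supported distribution annihilating all functions from $\bigcup_\omega\T_\omega$ whose supports miss $A$. By the Hahn--Banach theorem it suffices to prove that $v=0$ on $O(A)$.

Take $p_0\in O(A)$ and the corresponding vectors $\omega,\nu$. For $\theta\in\R$ put
$$
\omega_\theta=\omega\cos\theta+\nu\sin\theta,\qquad \ell_\theta=(1,\omega_\theta),\qquad \ell_\theta'=(0,\nu\cos\theta-\omega\sin\theta).
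$$
For $\eta>0$ let $\mathcal U_\eta$ be the open set of pairs $(p,\theta)$ such that the half-plane $p+\R\ell_\theta+[0,\infty)\ell'_\theta$ is at distance greater than $\eta$ from $A$. If $(p,\theta)\in\mathcal U_\eta$, then $(p+\rho\ell'_\theta,\theta)\in\mathcal U_\eta$ for all $\rho\ge0$.

Let $\kappa_\eta$ be a standard mollifier supported in the ball of radius $\eta$. Put $v_\eta=v*\kappa_\eta$ and
$$
I_j(p,\theta)=\int_\R r^jv_\eta(p+r\ell_\theta)\,dr .
$$
We claim that every $I_j$ vanishes on $\mathcal U_\eta$. The number $I_0(p,\theta)$ is the value of $v$ on the function $q\mapsto\int\kappa_\eta(p+r\ell_\theta-q)\,dr$. This function belongs to $\T_{\omega_\theta}$, and its support misses $A$ if $(p,\theta)\in\mathcal U_\eta$. So the claim holds for $j=0$. Differentiation under the integral sign gives
$$
\partial_\theta I_j=\ell'_\theta\cdot\nabla_pI_{j+1}.
$$
Suppose that $I_j=0$ on $\mathcal U_\eta$, and let $(p,\theta)\in\mathcal U_\eta$. Then $I_{j+1}(p+\rho\ell'_\theta,\theta)$ is constant for $\rho\ge0$. It is zero for large $\rho$, because $v_\eta$ has compact support. This proves the claim.

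A compactly supported continuous function on a line with all moments zero vanishes. Hence $v_\eta(p)=0$ whenever $(p,0)\in\mathcal U_\eta$. This holds for all $p$ in a fixed neighborhood of $p_0$ and all small $\eta$. Therefore $v=0$ near $p_0$.
\end{proof}

Combining Lemma \ref{lR} with Proposition \ref{pT} and taking a diagonal sequence, we obtain the following statement.

\begin{corollary}\label{cR}
Let $A\subset\R^{1+n}$ be compact and $f\in C_c^\infty(O(A))$. Then there are functions $R_i\in\A(\R^{1+n})$, each vanishing in a neighborhood of $A$, such that $R_i\to0$ in $C$ and $\Box R_i\to f$ in $C^\infty$.
\end{corollary}

\begin{lemma}\label{lE}
For every $d>0$ the wave operator has a fundamental solution $E$ which vanishes on the set $\{|x|<d,\ t\notin[0,3d]\}$.
\end{lemma}

\begin{proof}
The forward fundamental solution $E_+$ is supported in $\{t\ge|x|\}$. In the open cone it equals $c_n(t^2-|x|^2)^{(1-n)/2}$, where $c_n=0$ for odd $n$; see \cite[Section 6.2]{H}. If $\varsigma$ is the normalized measure on the unit sphere of $\R^n$, then
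$$
E_+(t,x)=c_n\int(t+x\cdot\xi)^{1-n}\,d\varsigma(\xi)\qquad(t>|x|).
$$
Indeed, both sides are solutions of \eqref{wave} of the form $\sum_jh_j(t)|x|^{2j}$ with the same $h_0$, and the equation determines $h_{j+1}$ from $h_j$.

Let $\Gamma$ be a smooth function on $\R$ with $\Gamma(z)=0$ for $z\le d$ and $\Gamma(z)=c_nz^{1-n}$ for $z\ge2d$. Then $H(t,x)=\int\Gamma(t+x\cdot\xi)\,d\varsigma(\xi)$ is a smooth solution of \eqref{wave}. For $|x|<d$ it vanishes when $t<0$ and equals $E_+$ when $t>3d$. We take $E=E_+-H$.
\end{proof}

\section{Main results}

Recall that ``regular'' means, at our choice, either continuous and separately $C^\infty$, or locally $\alpha$-H\"older and separately $C^2$ for a given $\alpha\in(0,\frac13)$. We first answer Question \ref{q1}.

\begin{theorem}\label{t1}
For every $n\ge2$ there is a regular function $u$ on $\R^{1+n}$ such that $\Box u=0$ at every point, while $\dBox u$ is a nonzero positive measure. The function $u$ is smooth outside the set $\{x_1=0,\ t-x_2\in Z\}$, where $Z\subset\R$ is closed and nowhere dense.
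\end{theorem}

\begin{proof}
It suffices to consider $n=2$, since $u$ may be taken independent of $x_3,\dots,x_n$. Let $\omega=(0,1)$, so that $a=t-x_2$ and $D=\partial_s^2$. Take a nonnegative $\varphi\in C_c^\infty(\R)$ equal to $1$ near $0$. Then $K=s\varphi(s)\varphi(a)$ is a kink profile satisfying the hypothesis of Proposition \ref{pK}(c). Let $R=R_m$ with $m$ large.

Since $\Box R$ is smooth, Duhamel's formula gives a smooth function $S$ on $\R^{1+2}$ with $\Box S=\Box R$. Put $u=S-R$. Then $\Box u=0$ everywhere and $\dBox u=\Box R-\dBox R$. The remaining assertions follow from Proposition \ref{pK}(b), (c).
\end{proof}

\begin{corollary}\label{c1}
Let $c_1,\dots,c_d$ be nonzero real numbers. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] every continuous pointwise solution of $\sum_ic_iu_{x_ix_i}=0$ on $\R^d$ is a solution in the sense of distributions;
\item[(ii)] $d\le2$, or all $c_i$ have the same sign.
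\end{enumerate}
\end{corollary}

\begin{proof}
Rescaling the variables, we may assume that $c_i=\pm1$. If (ii) fails, then three of the coefficients are $1,-1,-1$, up to a common sign. Theorem \ref{t1} gives a counterexample to (i) depending only on the corresponding three variables.

If $d=2$ and the signs differ, (i) follows from Theorem \ref{tBM}. If all signs agree, the following classical argument applies. Let $h$ be harmonic in a ball, with the same boundary values as $u$. For $\varepsilon>0$ the functions $\pm(u-h)+\varepsilon|x|^2$ have positive pointwise Laplacian, so they have no interior maximum. Letting $\varepsilon\to0$ gives $u=h$.
\end{proof}

We call a bounded convex open set {\it strictly convex} if its boundary contains no segment.

\begin{theorem}\label{t2}
Let $n\ge3$, let $G\subseteq\R^n$ be a nonempty convex open set, possibly the whole space, and let $\Omega=\R\times G$. Then for all continuous functions $v:\Omega\to\R$ and $\varepsilon:\Omega\to(0,\infty)$ there is a regular function $u$ on $\Omega$ such that
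$$
\Box u=0\quad\text{and}\quad|u-v|<\varepsilon\quad\text{at every point of }\Omega .
$$
Suppose in addition that $G$ is bounded and strictly convex, $d=\diam G$, and $v=0$ for $|t|\ge T$, where $T\ge4d$. Then $u$ can be chosen so that $u=0$ for $|t|\ge T+2d$.
\end{theorem}

\begin{proof}
Choose nonempty compact convex sets $G_j\subset\inter G_{j+1}$, $j\ge0$, with union $G$. Choose positive numbers $L_j\to\infty$ with $L_{j+1}>L_j+\diam G_j$. Put $Q_j=[-L_j,L_j]\times G_j$ and $Q_{-1}=\emptyset$.

\smallskip
{\it Step 1: $\Omega\setminus\inter Q_j\subseteq O(Q_{j-1})$ for $j\ge1$.}
Let $(t,x)\in\Omega\setminus\inter Q_j$. Suppose first that $x\notin G_{j-1}$. The slice $\{y\in G_{j-1}:y_1=x_1\}$ is compact and convex, so there is a unit vector $\nu\perp\mathbf e_1$ with $\nu\cdot(y-x)<0$ on this slice. Since $n\ge3$, there is a unit vector $\omega$ orthogonal to $\nu$ and $\mathbf e_1$. Then
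\begin{equation}\label{miss}
x+r\omega+\rho\nu\notin G_{j-1}\qquad(r\in\R,\ \rho\ge0),
\end{equation}
so the corresponding half-plane misses $Q_{j-1}$.

If $x\in G_{j-1}$, then $|t|\ge L_j$, and any admissible half-plane at $(t,x)$ misses $Q_{j-1}$. Indeed, $x+r\omega+\rho\nu\in G_{j-1}$ implies $|r|\le\diam G_{j-1}$, and then $|t+r|>L_{j-1}$.

\smallskip
{\it Step 2: the induction.}
By a partition of unity, every continuous function on $\Omega$ can be approximated by a smooth one within any positive continuous error. Take a smooth $u_0$ with $|u_0-v|<\varepsilon/2$. We construct functions $u_j\in\A(\Omega)$ such that for all $j\ge0$
\begin{enumerate}
\item[(1)] $\Box u_{j+1}=0$ on $Q_{j+1}$;
\item[(2)] $|u_{j+1}-u_j|<2^{-j-2}\varepsilon$ on $\Omega$;
\item[(3)] $u_{j+1}-u_j$ is smooth near $Q_{j-1}$, and its derivatives up to order $j$ are bounded by $2^{-j}$ on $Q_{j-1}$.
\end{enumerate}

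Let $u_j$ be given. Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ near $Q_{j+1}$, and put $f=-\zeta\Box u_j$. Then $f\in C_c^\infty(O(Q_{j-1}))$. This is trivial for $j=0$, and for $j\ge1$ it follows from Step 1 and condition (1) for $u_j$. Let $R_i$ be given by Corollary \ref{cR} with $A=Q_{j-1}$.

Let $E$ be a fundamental solution of the wave operator, and put
$$
e_i=\zeta\,(f-\Box R_i),\qquad S_i=\zeta\,(E*e_i).
$$
The functions $e_i$ have supports in a fixed compact set and tend to $0$ in $C^\infty$. Hence $S_i\to0$ in $C^\infty$. Near $Q_{j+1}$ we have
$$
\Box(u_j+R_i+S_i)=\Box u_j+\Box R_i+(f-\Box R_i)=0 .
$$
Fix $i$ so large that $\zeta|R_i|+|S_i|<2^{-j-3}\varepsilon$ on $\Omega$ and the derivatives of $S_i$ up to order $j$ are bounded by $2^{-j}$. Choose $Y\in C^\infty(\Omega)$ with $|R_i-Y|<2^{-j-3}\varepsilon$ on $\Omega$, and put
$$
u_{j+1}=u_j+R_i+S_i-(1-\zeta)Y\in\A(\Omega).
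$$
Condition (1) holds since $\zeta=1$ near $Q_{j+1}$. Condition (2) follows from
$$
u_{j+1}-u_j=\zeta R_i+S_i+(1-\zeta)(R_i-Y).
$$
Near $Q_{j-1}$ we have $u_{j+1}-u_j=S_i$, which gives (3).

By (2), the limit $u=\lim u_j$ exists and $|u-v|<\varepsilon$. By (3), the series $u-u_j=\sum_{l\ge j}(u_{l+1}-u_l)$ consists of smooth functions on $\inter Q_{j-1}$ and converges in $C^\infty$ there. So $u$ is regular, and $\Box u=\lim_l\Box u_l=0$ by (1). This proves the first assertion.

\smallskip
{\it Step 3: the support in time.}
Assume the additional hypotheses. The supremum of the lengths of the segments contained in $\overline G\setminus G_j$ tends to zero as $j\to\infty$. Otherwise a limit of such segments would be a nondegenerate segment in $\partial G$. Passing to a subsequence, we may assume that every segment in $\overline G\setminus G_j$ is shorter than $2^{-j-2}d$. We also take $L_0>T+2d$, and put
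$$
T_0=T+\tfrac14d,\qquad T_1=T+\tfrac32d,\qquad T_{j+1}=T_j+2^{-j-1}d\quad(j\ge1).
$$
Then $T_j$ increases to $T+2d$. We repeat Step 2 with the extra requirement that $u_j=0$ for $|t|\ge T_j$. For $u_0$ this is achieved by multiplying by a cut-off function of $t$ with values in $[0,1]$ and equal to $1$ on $[-T,T]$. In the inductive step we make three changes.

First, we use the larger set
$$
A=Q_{j-1}\cup\big(\{-T_{j+1},T_{j+1}\}\times\overline G\big).
$$
To see that $\supp f\subset O(A)$, let $(t,x)\in\supp f$, so that $|t|\le T_j$. If $j=0$, take any admissible half-plane at $(t,x)$. Its points over $\overline G$ have $|r|\le d<T_1-T_0$. If $j\ge1$, then $x\notin G_{j-1}$, because $f=0$ on $Q_j$ and $T_j<L_j$. Take a half-plane satisfying \eqref{miss}. If $y=x+r\omega+\rho\nu\in\overline G$, the segment $[x,y]$ lies in $\overline G\setminus G_{j-1}$, and so $|r|<2^{-j-1}d=T_{j+1}-T_j$. In both cases the half-plane misses $A$.

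The functions $R_i$ now vanish near $\{\pm T_{j+1}\}\times\overline G$. We restrict them to $\Omega$ and redefine them to be zero for $|t|\ge T_{j+1}$. They remain in $\A(\Omega)$, and still $R_i\to0$ and $\Box R_i\to f$ on $\Omega$.

Second, each $R_i$ vanishes for $|t|\ge T'$ with some $T'<T_{j+1}$. So, after multiplying $Y$ by a cut-off function of $t$ as above, we may assume that $Y=0$ for $|t|\ge T_{j+1}$.

Third, we take $E$ from Lemma \ref{lE}, and let $\check E(t,x)=E(-t,x)$. Let $\kappa(t)$ be smooth, equal to $1$ for $t\le-d$ and to $0$ for $t\ge d$. We define
$$
S_i=\zeta\,\big(E*(\kappa e_i)+\check E*((1-\kappa)e_i)\big).
$$
As before, $S_i\to0$ in $C^\infty$ and $\Box S_i=e_i$ near $Q_{j+1}$. The function $e_i$ is supported in $[-T_{j+1},T_{j+1}]\times G$. Hence in $\Omega$ the first convolution is supported in $\{-T_{j+1}\le t\le4d\}$ and the second in $\{-4d\le t\le T_{j+1}\}$. Since $4d<T_{j+1}$, we get $S_i=0$ for $|t|\ge T_{j+1}$.

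Thus $u_{j+1}=0$ for $|t|\ge T_{j+1}$, and in the limit $u=0$ for $|t|\ge T+2d$.
\end{proof}

The {\it second Peano derivative} of $u$ at $p$ in the direction $\mathbf e$ is the number $c$ in an expansion $u(p+h\mathbf e)=u(p)+c'h+\frac12ch^2+o(h^2)$. It coincides with the ordinary second derivative whenever the latter exists.

\begin{corollary}\label{c2}
Let $n\ge3$, and let $G\subset\R^n$ be a nonempty bounded strictly convex open set, for example a ball. There is a nonzero continuous function $u$ on $\R\times\overline G$ which is regular in $\R\times G$ and satisfies
$$
\Box u=0\ \text{ in }\R\times G,\qquad u=0\ \text{ on }\R\times\partial G,\qquad u=0\ \text{ for }|t|\ge6\diam G .
$$
Extended by zero, $u$ is a continuous compactly supported function on $\R^{1+n}$ which satisfies \eqref{wave} at every point, if on $\R\times\partial G$ the derivatives are understood in the sense of Peano.
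\end{corollary}

\begin{proof}
Apply Theorem \ref{t2} with $T=4\diam G$ and
$$
\varepsilon(t,x)=\tfrac12\exp\big(-1/\dist(x,\partial G)\big).
$$
Take for $v$ a continuous function with compact support in $(-T,T)\times G$ that equals $1$ at some point. At this point $u>\frac12$. Near $\R\times\partial G$ we have $|u|<\varepsilon$. So the extension of $u$ by zero is continuous, and $u(p+q)=o(|q|^2)$ as $q\to0$ for every $p\in\R\times\partial G$. All its second Peano derivatives at such points are zero.
\end{proof}

Our method leaves the following questions open.

\begin{question}
Do Theorem \ref{t2} and Corollary \ref{c2} hold for $n=2$?
\end{question}

\begin{question}
Is there a nonzero continuous pointwise solution of \eqref{wave} on the whole of $\R^{1+n}$, with ordinary derivatives at every point, which vanishes for $t\le0$?
\end{question}

\begin{question}
Is every locally Lipschitz pointwise solution of \eqref{wave} a solution in the sense of distributions?
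\end{question}

\begin{thebibliography}{99}

\bibitem{ACFR} J.M.~Ash, J.~Cohen, C.~Freiling, D.~Rinne, {\em Generalizations of the wave equation}, Trans. Amer. Math. Soc. {\bf 338} (1993), 57--75.

\bibitem{Baire} R.~Baire, {\em Sur les fonctions de variables r\'eelles}, Ann. Mat. Pura Appl. (3) {\bf 3} (1899), 1--123.

\bibitem{BM} T.~Banakh, V.~Mykhaylyuk, {\em Separately twice differentiable functions and the equation of string oscillation}, arXiv:1104.5211.

\bibitem{BH} C.~B\"ar, B.~Hanke, {\em Local flexibility for open partial differential relations}, arXiv:1809.05703.

\bibitem{CR} P.R.~Chernoff, H.L.~Royden, {\em The equation $\partial f/\partial x=\partial f/\partial y$}, Amer. Math. Monthly {\bf 82}:5 (1975), 530--531.

\bibitem{DS} C.~De Lellis, L.~Sz\'ekelyhidi Jr., {\em High dimensionality and h-principle in PDE}, arXiv:1609.03180.

\bibitem{H} L.~H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

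\bibitem{Kas} T.~Kasuga, {\em On the homogeneous linear partial differential equation of the first order}, Osaka Math. J. {\bf 7}:1 (1955), 39--67.

\bibitem{Lax} P.D.~Lax, {\em Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. {\bf 24} (1957), 627--646.

\bibitem{MM} V.K.~Maslyuchenko, V.V.~Mykhaylyuk, {\em Solving of partial differential equations under minimal conditions}, Zh. Mat. Fiz. Anal. Geom. {\bf 4}:2 (2008), 252--266.

\bibitem{Sch} V.~Scheffer, {\em An inviscid flow with compact support in space-time}, J. Geom. Anal. {\bf 3} (1993), 343--401.

\bibitem{Str} R.S.~Strichartz, {\em Radon inversion --- variations on a theme}, Amer. Math. Monthly {\bf 89} (1982), 377--384, 420--423.

\bibitem{Tol1} G.P.~Tolstov, {\em On the mixed second derivative}, Mat. Sb. {\bf 24(66)}:1 (1949), 27--51.

\bibitem{Tol2} G.P.~Tolstov, {\em On bounded functions satisfying Laplace's equation}, Mat. Sb. {\bf 29(71)}:3 (1951), 559--564.

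\end{thebibliography}

\end{document}
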